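\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\EE{\mathcal{E}^{1,2}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\DD{\mathbb{D}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\def\AAA{\mathcal{A}}
\def\FF{\mathcal{F}}
\def\II{\mathrm{II}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Conformal embeddings of Lorentz surfaces]{Conformal embeddings of Lorentz surfaces\\ in Minkowski 3-space and the Einstein universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C50, 53C18, 53C42, 57R40}
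\keywords{Conformal Lorentz geometry, timelike surfaces, conformal embeddings, stable causality, Einstein universe, isothermic surfaces.}

\begin{abstract}
The paper determines which conformal structures are induced on timelike surfaces of Minkowski 3-space and of the $(1+2)$-Einstein universe. We prove that a Lorentz surface, of any topological type, has a smooth conformal embedding in Minkowski 3-space if and only if it is stably causal. In particular, every simply connected Lorentz surface has one. We show that a Lorentz surface has a conformal immersion in the Einstein universe if and only if it carries a circle-valued temporal function, and that it then has a conformal embedding, provided it is not a Klein bottle. These are the Lorentz counterparts of the theorems of Garsia and R\"uedy. They rest on an approximation theorem which holds in every Lorentz 3-manifold.
\end{abstract}

\maketitle

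\section{Introduction}\label{s:intro}

This paper addresses the realization problem in the conformal Lorentz geometry of timelike surfaces. A \textit{Lorentz surface} is a connected surface $X$ without boundary, not necessarily orientable, with a conformal class $[g]$ of metrics of signature $(1,1)$. An immersion $f$ of $X$ in a Lorentz 3-manifold $(N,h)$ is \textit{conformal} if $f^*h$ is a positive multiple of $g$. We ask which Lorentz surfaces can be conformally immersed, or embedded, in Minkowski space $\R^{1,2}$ and in its conformal compactification, the Einstein universe
\[
\EE=(S^1\times S^2,\,-g_{S^1}+g_{S^2}).
\]
Metrics and maps are of class $C^\infty$, and embeddings are homeomorphisms onto their images.

\vskip0.2cm
\noindent\textbf{Background and motivations.}
In definite signature the answer is classical. Every Riemann surface embeds conformally in Euclidean 3-space, by Garsia \cite{Ga} in the compact case and R\"uedy \cite{Ru} in the open case. Garsia corrects an approximate solution by a fixed point argument in Teichm\"uller space. A Lorentz conformal structure, on the other hand, is locally a pair of transverse foliations, and there is no finite-dimensional moduli space to work in. There are uncountably many simply connected Lorentz surfaces \cite{Sm}, and the conformal class of a torus records the holonomy of its null foliations up to smooth conjugacy. For the general theory, see Kulkarni \cite{Kul} and Weinstein \cite{We}.

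\vskip0.1cm
\noindent\textit{The causal obstruction.}
A function is \textit{temporal} if its differential vanishes on no causal vector. A conformal immersion in $\R^{1,2}$ pulls the time coordinate back to a real-valued temporal function, so $X$ must be stably causal. Likewise, a conformal immersion in $\EE$ yields a circle-valued temporal function.

\vskip0.1cm
\noindent\textit{Related work.}
Our starting point is the work of Musso, Nicolodi, and Pember \cite{MNP}, who described the quasi-umbilical surfaces of $\EE$, proved that they are isothermic, and obtained from them embedded timelike tori. The conformal structures of these tori are very special. One null foliation consists of circles, and the other is given by a Riccati equation.

M\"uller and S\'anchez \cite{MS} deduced from Nash's theorem that every stably causal spacetime embeds conformally in a Minkowski space of sufficiently large dimension. Minguzzi \cite{Mi} showed that the embedding can be taken proper exactly when the spacetime is globally hyperbolic. Globally hyperbolic surfaces are conformal to domains of the flat plane or cylinder \cite{FM,Mo}, and hence embed in $\R^{1,2}$. Conformal embeddings of Lorentz discs in the plane were studied by Luo and Stong \cite{LS}. Boukholkhal \cite{Bo} extended Garsia's theorem to closed \textit{spacelike} surfaces in pseudo-Riemannian manifolds, combining corrugations with Teichm\"uller theory.

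\vskip0.1cm
\noindent\textit{Purposes.}
We aim first to construct smooth timelike surfaces with an exactly prescribed conformal structure. We then use the construction to show that the causal obstruction is the only one, already in codimension one.

\vskip0.2cm
\noindent\textbf{Description of results.}
An immersion $f:X\to N$ is \textit{short} if $df$ maps every causal vector of $X$ to a timelike vector of $N$. This is an open condition. Fix an auxiliary Riemannian distance on $N$.

\vskip0.2cm
\noindent\textbf{Theorem A.}\,\,\textit{Let $f:X\to N$ be a short immersion of a Lorentz surface in a Lorentz 3-manifold, and let $\varepsilon:X\to(0,\infty)$ be continuous. There is a smooth conformal immersion $\tilde f:X\to N$ with $\mathrm{dist}(\tilde f,f)<\varepsilon$. If $f$ is an embedding, $\tilde f$ can be taken to be an embedding.}
\vskip0.2cm

The proof has three ingredients. The first is the corrugation of Nash and Kuiper \cite{Na,Ku}, which we refine by averaging to all orders, so that the induced conformal structures converge in $C^\infty$. The second moves the remaining error along null curves, out of the corrugated region. It is modelled on the fragmentation of diffeomorphisms. The third removes the error at points where the surface is not isothermic. There the linearized problem has a differential right inverse, as in Gromov's theory of underdetermined operators \cite[\S2.3.8]{Gr}. In definite signature, the link between isothermic surfaces and variations of the conformal structure is found in \cite{BPP}.

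\vskip0.2cm
\noindent\textit{Surfaces in Minkowski space.}
Theorem A reduces the realization problem to the existence of short embeddings. For a noncompact surface this is a separate problem, because shortness may force the spacelike curves of $X$ to collapse at infinity, where the topology is arbitrary. We solve it by an infinite sequence of changes of the temporal function.

\vskip0.2cm
\noindent\textbf{Theorem B.}\,\,\textit{A Lorentz surface has a smooth conformal embedding in $\R^{1,2}$ if and only if it is stably causal. In this case it embeds conformally in every Lorentz 3-manifold. It has a proper conformal embedding in $\R^{1,2}$ if and only if it is globally hyperbolic.}
\vskip0.2cm

For surfaces, this gives the conformal embedding theorems of \cite{MS,Mi} in the least possible dimension. It applies to every simply connected Lorentz surface (cf.\ Example \ref{ex:sc}).

\vskip0.2cm
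\noindent\textit{Surfaces in the Einstein universe.}
Here compact surfaces occur as well.

\vskip0.2cm
\noindent\textbf{Theorem C.}\,\,\textit{A Lorentz surface has a smooth conformal immersion in $\EE$ if and only if it has a circle-valued temporal function. If, in addition, it is not a Klein bottle, it has a smooth conformal embedding in $\EE$.}
\vskip0.2cm

For instance, any two orientation-preserving diffeomorphisms of the circle are the return maps of the null foliations of an embedded timelike torus (cf.\ Example \ref{ex:tori}). We do not decide which Lorentz Klein bottles embed in $\EE$.

\vskip0.2cm
The paper has four further sections. Section \ref{s2} fixes the terminology and introduces the free points of a timelike immersion. Section \ref{s3} proves Theorem \ref{thmA}. Section \ref{s4} constructs short embeddings of some elementary pieces. Section \ref{s5} decomposes a general surface into such pieces and proves Theorems \ref{thmB} and \ref{thmC}.

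\section{Preliminaries}\label{s2}

\subsection{Temporal functions}\label{s2.1}

A nonzero vector $V$ is \textit{timelike} if $g(V,V)<0$ and \textit{causal} if $g(V,V)\le0$. Locally there are \textit{null coordinates} $(u,v)$, in which $[g]=[-du\,dv]$. We use the following facts from causality theory.
\begin{itemize}
\item $X$ is stably causal if and only if it has a real-valued temporal function \cite{BS}.
\item If $X$ is globally hyperbolic, it is diffeomorphic to $\R\times\R$ or $\R\times S^1$, with the first projection temporal \cite{BS}.
\item If $X$ is globally hyperbolic, then for every Riemannian norm on $X$ there is a smooth function $T$ with $dT(V)\ge|V|$ for all future causal $V$ \cite[Theorem 3]{BeSu}.
\end{itemize}

\subsection{Free points of a timelike immersion}

Let $f:X\to N$ be a timelike immersion, with local unit normal $\nu$ and second fundamental form $\II$. Let $(e_+,e_-)$ be a local null frame of $f^*h$, with dual coframe $(\xi^+,\xi^-)$, and put $A_\pm=\II(e_\pm,e_\pm)$. Where $A_+A_-\ne0$, the forms $\omega^\pm=|A_\pm|^{1/2}\xi^\pm$ are independent of the frame, up to sign and order. There is a unique 1-form $\vartheta$ with $d\omega^\pm=\vartheta\wedge\omega^\pm$. If $(e_+,e_-)=(\partial_u,\partial_v)$, then
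\begin{equation}\label{dtheta}
2\,d\vartheta=\big(\log|A_+/A_-|\big)_{uv}\,du\wedge dv.
\end{equation}

\begin{defn}
A point is \textit{free} if $A_+A_-\ne0$ and $d\vartheta\ne0$ there. The immersion is \textit{generic} if every null arc of $f^*h$ contains a free point.
\end{defn}

Freeness is an open condition on the 4-jet of $f$. Both notions are invariant under reparametrization.

\begin{remark}
Where $A_+A_-\ne0$, the identity $d\vartheta=0$ is the classical condition for $f$ to be isothermic. On the quasi-umbilical surfaces of \cite{MNP}, exactly one of $A_+$, $A_-$ vanishes. Neither kind of surface has free points.
\end{remark}

\begin{lemma}\label{l:generic}
Generic immersions are dense among timelike immersions in the Whitney $C^\infty$ topology. Moreover, if a timelike immersion $f$ maps the closure of a relatively compact open square $U'$ into a chart, then $f$ is a $C^\infty$ limit of immersions that agree with $f$ off $U'$ and are generic on $U'$.
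\end{lemma}

\begin{proof}
In local coordinates, choose $e_\pm$ as smooth functions of the 1-jet of $f$. Let $\sigma$ be one of $A_+$, $A_-$ or, where $A_+A_-\ne0$, the function $2\,d\vartheta(e_+,e_-)$. The last one equals $e_+e_-\log|A_+/A_-|$ up to terms of order at most three in $f$. Hence $\sigma$ has order $k=2$ or $k=4$, and its top-order part is $h(\nu,D^kf(\Theta))$, where $\Theta$ is one of the nonzero symmetric tensors
\[
e_+^2,\qquad e_-^2,\qquad e_+e_-\big(e_+^2/A_+-e_-^2/A_-\big).
\]
For $e=e_\pm$, the functions $e\sigma$ and $e(e\sigma)$ have the same form, with the tensors $e\Theta$ and $e^2\Theta$ of degrees $k+1$ and $k+2$. So the equations $\sigma=e\sigma=e(e\sigma)=0$ define a submanifold of codimension three in the space of 6-jets.

By Thom's transversality theorem, the 6-jets of a residual set of maps avoid these submanifolds. For such a map the zeros of each $\sigma$ on a null curve are isolated, so the map is generic. Thom's argument only uses compactly supported perturbations and Baire's theorem. It therefore applies, over $U'$, in the Fr\'echet space of perturbations that vanish off $U'$. This gives the second claim.
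\end{proof}

\subsection{The Nash--Moser theorem}\label{s2.3}

For a compact surface $\Sigma$ with boundary, let $C_0^\infty(\Sigma,\R^m)$ be the space of smooth maps vanishing to infinite order on $\partial\Sigma$. It is a tame Fr\'echet space, and nonlinear differential operators are smooth tame maps \cite[II.1.3.8, II.2.2.7]{Ha}. We use the following form of the Nash--Moser theorem \cite[III.1.1.3]{Ha}: \textit{if $P$ is a smooth tame map from an open subset of a tame space to a tame space, and $DP$ has a smooth tame family of right inverses, then $P$ is locally surjective}. Since this applies to every open subset of the domain, $P$ is an open map.

\section{Conformal timelike immersions}\label{s3}

Let $f:X\to N$ be a timelike immersion. Let $U$ be an open coordinate square, relatively compact in a larger chart, with coordinates $(s,y)$ such that $\partial_y$ is timelike for $f^*h$. For small $\delta$, the normal exponential map immerses $U\times(-\delta,\delta)$ in $N$. If $f$ is an embedding, this map is an embedding whose image meets $f(X)$ only in $f(U)$.

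We pull $h$ back to $U\times(-\delta,\delta)\subset\R^3$, so that $f(s,y)=(s,y,0)$, and denote by $\pi$ the projection onto $U$. The conformal class of a metric $k$ on $U$ for which $\partial_y$ is timelike is recorded by
\[
Q(k)=\big(k_{sy}/k_{yy},\;k_{ss}/k_{yy}\big).
\]
We write $[k_n]\to[k]$ if $Q(k_n)\to Q(k)$ in $C^\infty$.

\subsection{Corrugations}

\begin{lemma}\label{l:corr}
Let $a\in C_c^\infty(U)$. There are timelike immersions $f_\epsilon:U\to U\times(-\delta,\delta)$, equal to $f$ off $\supp a$, such that $\pi\circ f_\epsilon$ is a local diffeomorphism and, as $\epsilon\to0^+$,
\[
f_\epsilon\to f\ \text{ uniformly},\qquad [f_\epsilon^*h]\to[f^*h+a^2ds^2].
\]
\end{lemma}

\begin{proof}
Write $\partial_s=\mu\,\partial_y+r_0e$, where $e$ is a unit spacelike tangent field orthogonal to $\partial_y$ and $r_0>0$. Put $r=(r_0^2+a^2)^{1/2}$. The function
\[
j(\beta)=\frac1{2\pi}\int_0^{2\pi}(1+\beta\cos^2\theta)^{-1/2}\,d\theta
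\]
has negative derivative and maps $[0,\infty)$ onto $(0,1]$. Now $1-r_0/r$ is $a^2$ times a positive smooth function. Hence $r_0/r=j(b^2)$, where $b$ is $a$ times a positive smooth function. The loop
\[
\gamma(\theta)=\mu\,\partial_y+r\,\frac{e+b\cos\theta\;\nu}{\sqrt{1+b^2\cos^2\theta}}
\]
has mean value $\partial_s$ and satisfies
\begin{equation}\label{loop}
h(\gamma,\partial_y)=h(\partial_s,\partial_y),\qquad h(\gamma,\gamma)=h(\partial_s,\partial_s)+a^2,\qquad h(\gamma,e)>0.
\end{equation}

We look for a formal series $F=f+\sum_{k\ge1}\epsilon^kF_k(s,y,\theta)$ whose coefficients $F_k$ are $2\pi$-periodic in $\theta$ and vanish off $\supp a$. Take $F_1=\int_0^\theta(\gamma-\partial_s)\,d\theta$ and put $\mathcal D=\partial_s+\epsilon^{-1}\partial_\theta$. Then
\[
\mathcal DF=\gamma+\sum_{k\ge1}\epsilon^k(\partial_sF_k+\partial_\theta F_{k+1}).
\]
With $h$ evaluated at the point $F$, consider the series
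\[
Q_1=\frac{h(\mathcal DF,\partial_yF)}{h(\partial_yF,\partial_yF)},\qquad
Q_2=\frac{h(\mathcal DF,\mathcal DF)}{h(\partial_yF,\partial_yF)}.
\]
By \eqref{loop}, their constant terms form $Q(f^*h+a^2ds^2)$. We claim that the $F_k$ can be chosen so that all coefficients of $Q_1$ and $Q_2$ are independent of $\theta$.

Suppose $F_1,\dots,F_k$ are chosen. Put $E=h(\partial_y,\partial_y)$ along $f$, and try $\partial_\theta F_{k+1}=\alpha\,\partial_y+\beta e$. The coefficients of $\epsilon^k$ in $EQ_1$ and $EQ_2$ are
\[
E\alpha+R_1,\qquad 2\mu E\alpha+2h(\gamma,e)\beta+R_2,
\]
where $R_1$, $R_2$ are known periodic functions vanishing off $\supp a$. Set these expressions equal to functions $m_1$, $m_2$ of $(s,y)$. There is a unique $m_1$ for which $\alpha$ has mean zero. Since $h(\gamma,e)>0$, there is then a unique $m_2$ for which $\beta$ has mean zero. Integration from $\theta=0$ gives a periodic $F_{k+1}$ vanishing off $\supp a$. This proves the claim.

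By Borel's lemma there is a smooth map $F(s,y,\theta,\epsilon)$ with this Taylor series, periodic in $\theta$ and equal to $f$ off $\supp a$. The functions $Q_i$ are smooth up to $\epsilon=0$, and
\[
Q_i(s,y,\theta,\epsilon)-Q_i(s,y,0,\epsilon)
\]
vanishes to infinite order at $\epsilon=0$. After the substitution $\theta=s/\epsilon$, this difference still tends to zero with all derivatives. Therefore $f_\epsilon(s,y)=F(s,y,s/\epsilon,\epsilon)$ has the stated convergence properties. The Jacobian of $\pi\circ f_\epsilon$ is $h(\gamma,e)/r_0+O(\epsilon)$, which is positive for small $\epsilon$.
\end{proof}

\subsection{Transport along null curves}

\begin{lemma}\label{l:transport}
Let $[k_n]\to[k]$ on $U$, with $[k_n]=[k]$ off a compact set $K$. Let $O\subset U\setminus K$ be an open set met by both null curves of $k$ through each point of $K$. For large $n$ there are diffeomorphisms $\Psi_n$ of $U$, supported in a fixed compact set and converging to the identity in $C^\infty$, such that $[k_n]=[\Psi_n^*k]$ off a fixed compact subset of $O$.
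\end{lemma}

\begin{proof}
Let $\FF^\pm$ and $\FF_n^\pm$ be the null foliations of $k$ and $k_n$. Null arcs are embedded, since $s$ is strictly monotone along them. For $q\in K$ and either sign, thicken an arc of $\FF^\pm$ from $q$ to $O$. This gives a null chart of $k$ onto $[0,3]\times[-2,2]$, in which that foliation is spanned by $\partial_u$ and
\[
q\in V=(0,1)\times(-1,1),\qquad S=[2,3]\times[-2,2]\subset O.
\]
For each sign, cover $K$ by finitely many such sets $V$. The following property then holds for both signs.
\begin{itemize}
\item[($*$)] For large $n$, $\FF_n^\pm=\FF^\pm$ off a fixed compact subset $E^\pm$ of the union of $O$ and the listed sets of that sign.
\end{itemize}
We show that one set $V$, say of sign $+$, can be dropped from the list after pushing $k_n$ forward by diffeomorphisms converging to the identity. The lemma follows by induction, because the null foliations determine the conformal class.

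Let $O'$ be the union of $O$ and the other listed sets of sign $+$. Choose $\chi\in C_c^\infty(V)$ equal to $1$ near the compact set $E^+\setminus O'$. In the chart, $\FF_n^+$ is spanned by $\partial_u+\mu_n\partial_v$, with $\mu_n\to0$. Solve
\[
(\partial_u+\chi\mu_n\partial_v)w_n=0,\qquad w_n(0,v)=v.
\]
Then $w_n\to v$ in $C^\infty$, and $w_n=v$ near $u=0$ and for $|v|\ge1$. Put
\[
\Psi_n(u,v)=\big(u,\;v+\eta(u)(w_n-v)\big),
\]
where $\eta=1$ on $[0,2]$ and $\eta=0$ near $3$, and extend $\Psi_n$ by the identity.

For $u\le2$, the map $\Psi_n$ sends the field $\partial_u+\chi\mu_n\partial_v$ to $\partial_u$. Hence $(\Psi_n)_*\FF_n^+=\FF^+$ off the set $S\cup\Psi_n(E^+\cap\supp(1-\chi))$. For large $n$ this set lies in a fixed compact subset of $O'$. Moreover $\Psi_n$ preserves $\FF^-$, so $(\Psi_n)_*\FF_n^-=\FF^-$ off $\Psi_n(E^-)$. Thus ($*$) holds for the shorter list.
\end{proof}

\subsection{Corrections at free points}

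\begin{lemma}\label{l:correct}
Let $\Sigma\subset U$ be a compact smooth domain consisting of free points of $f$. Let $[k_n]\to[f^*h]$, with equality off $\Sigma$. For large $n$ there are $\xi_n\in C_0^\infty(\Sigma,\R^3)$ such that $\xi_n\to0$ and $[(f+\xi_n)^*h]=[k_n]$.
\end{lemma}

\begin{proof}
Consider the operator $P(\xi)=Q((f+\xi)^*h)-Q(f^*h)$, from a neighborhood of $0$ in $C_0^\infty(\Sigma,\R^3)$ to $C_0^\infty(\Sigma,\R^2)$. By Section \ref{s2.3}, it suffices to find, for small $\xi$, a right inverse of $DP(\xi)$ which is a linear differential operator with coefficients depending smoothly on a finite jet of $\xi$. Splitting the right-hand side by a partition of unity, we may work on a compact part of a null chart $(u,v)$ of $f^*h$.

Let $k=(f+\xi)^*h$, with null frame $e_+=\partial_u+\mu_+\partial_v$ and $e_-=\partial_v+\mu_-\partial_u$. Let $\nu$, $\II$, $A_\pm$ refer to $f+\xi$. Put
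\[
G=k(e_+,e_-),\qquad [e_+,e_-]=c_+e_--c_-e_+,\qquad D_\pm=\frac{G}{A_\pm}(e_\pm+c_\pm).
\]
A variation with tangential part $V=v_+e_++v_-e_-$ and normal part $\phi\nu$ changes the metric by $\dot k=L_Vk-2\phi\,\II$. Since $(L_Vk)(e_\pm,e_\pm)=2k([e_\pm,V],e_\pm)$, we obtain
\[
\dot k(e_\pm,e_\pm)=2A_\pm(D_\pm v_\mp-\phi).
\]
These two components determine $\dot k$ modulo multiples of $k$. So we must solve, for given $\psi_\pm$, the system
\begin{equation}\label{lin}
D_+v_--\phi=\psi_+,\qquad D_-v_+-\phi=\psi_-.
\end{equation}

Let $W_\pm=(G/A_\pm)e_\pm$ and write $[W_+,W_-]=b_+W_++b_-W_-$. In the operator
\[
D_+\circ(D_--b_+)-D_-\circ(D_++b_-)
\]
the terms of orders two and one cancel. It is therefore the multiplication by a function $\rho$, which depends smoothly on a finite jet of $\xi$.

For $\xi=0$ we have $c_\pm=0$, $W_+=p\,\partial_u$, and $W_-=q\,\partial_v$, where $p=G/A_+$ and $q=G/A_-$. Then $b_+=-qp_v/p$, $b_-=pq_u/q$, and
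\[
\rho=-W_+b_+-W_-b_-=pq\,\big(\log|p/q|\big)_{uv}.
\]
By \eqref{dtheta}, this does not vanish at free points. Hence $\rho\neq0$ for small $\xi$. With $\psi=(\psi_+-\psi_-)/\rho$, the system \eqref{lin} is solved by
\[
v_-=(D_--b_+)\psi,\qquad v_+=(D_++b_-)\psi,\qquad\phi=D_+v_--\psi_+.\qedhere
\]
\end{proof}

\subsection{The approximation of short immersions}

The three lemmas combine into an exact corrugation. The correction takes place where $f$ has not been changed, so no estimate on the corrugated surface is needed.

\begin{prop}\label{p:step}
Let $f$ be generic and $a\in C_c^\infty(U)$. There is a generic timelike immersion $f'$, equal to $f$ off a compact subset of $U$ and arbitrarily $C^0$-close to $f$, such that
\[
[f'^*h]=[f^*h+a^2ds^2].
\]
If $f$ is an embedding, so is $f'$.
\end{prop}

\begin{proof}
Put $k=f^*h+a^2ds^2$. Choose an open square $U'\supset\supp a$ with compact closure $K\subset U$. By Lemmas \ref{l:corr} and \ref{l:generic}, there are timelike immersions $f_n$, equal to $f$ off $U'$ and generic on $U'$, such that $f_n\to f$ uniformly, $[f_n^*h]\to[k]$, and $\pi\circ f_n$ is a local diffeomorphism. Each $f_n$ is generic on $X$, since $f_n$ and $f$ have the same jets along any arc that misses $U'$.

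Let $O$ be the set of free points of $f$ in $U\setminus K$. The null curves of $k$ are transverse to $\partial_y$, so each of them leaves $K$. Outside $K$ they are null curves of $f^*h$, and hence they meet $O$. By Lemma \ref{l:transport},
\[
[f_n^*h]=[\Psi_n^*k]
\]
off a fixed compact subset of $O$, where $\Psi_n\to\mathrm{Id}$. Enclose this subset in the interior of a compact smooth domain $\Sigma\subset O$.

On $\Sigma$ we have $f_n=f$ and $[\Psi_n^*k]\to[f^*h]$, with equality near $\partial\Sigma$. Lemma \ref{l:correct} gives $\xi_n\to0$, supported in $\Sigma$, such that $f_n+\xi_n$ induces $[\Psi_n^*k]$ everywhere. For large $n$, the points of $\Sigma$ remain free and $\pi\circ(f_n+\xi_n)$ remains a local diffeomorphism. We take $f'=(f_n+\xi_n)\circ\Psi_n^{-1}$.

Finally, $\pi\circ f'$ is a local diffeomorphism of $U$ equal to the identity off a compact set, so it is a diffeomorphism. Thus $f'(U)$ is a normal graph over $f(U)$, which proves the last claim.
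\end{proof}

\begin{thmx}\label{thmA}
Let $f:X\to N$ be a short immersion of a Lorentz surface in a Lorentz 3-manifold, and let $\varepsilon:X\to(0,\infty)$ be continuous. There is a smooth conformal immersion $\tilde f:X\to N$ with $\mathrm{dist}(\tilde f,f)<\varepsilon$. If $f$ is an embedding, $\tilde f$ can be taken to be an embedding.
\end{thmx}

\begin{proof}
If $f$ is an embedding, replace $N$ by an open set in which $f(X)$ is closed, and decrease $\varepsilon$ so that all maps $\varepsilon$-close to $f$ are proper maps into this set. Short immersions and proper embeddings form open sets in the Whitney topology. By Lemma \ref{l:generic}, we may assume that $f$ is generic.

In null coordinates of $g$, the vectors $f_u$, $f_v$ are independent and lie in the same timelike cone. So
\[
f^*h=-\alpha^2du^2-2c\,du\,dv-\beta^2dv^2,\qquad\alpha,\beta,c>0.
\]
The form $q=(\alpha\,du-\beta\,dv)^2$ does not depend on the null coordinates. Its kernel is timelike for $g$, hence for $f^*h$, and
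\[
f^*h+q=-2(c+\alpha\beta)\,du\,dv\in[g].
\]

Cover $X$ by a locally finite sequence of relatively compact coordinate squares $U_j$ in which $\partial_y$ spans the kernel of $q$. On $U_j$ we have $q=b_j^2ds^2$, with $b_j>0$. Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j^2=1$, and put
\[
g_j=f^*h+\sum_{i\le j}\chi_i^2\,q .
\]
These are Lorentz metrics for which the kernel of $q$ is timelike.

Let $f_0=f$, and suppose that $f_{j-1}$ is generic and $f_{j-1}^*h=\lambda^2g_{j-1}$, with $\lambda>0$. Apply Proposition \ref{p:step} on $U_j$, with $a=\lambda\chi_jb_j$. It gives a generic $f_j$ such that $[f_j^*h]=[g_j]$ and $\mathrm{dist}(f_j,f_{j-1})<2^{-j}\varepsilon$. The sequence $f_j$ is eventually constant on each compact set. Its limit $\tilde f$ is the required conformal immersion. If $f$ is an embedding, so is every $f_j$. Then $\tilde f$ is an injective proper immersion, hence an embedding.
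\end{proof}

\section{Short embeddings: the elementary case}\label{s4}

\subsection{Layers and drawings}

From now on $X$ is time-oriented, temporal functions increase towards the future, and a future timelike vector field is fixed. An \textit{orbit} of a subset of $X$ is a maximal integral curve of this field in the subset. A \textit{leaf} of a temporal function $T$ is a connected component of a level set.

A real or complex function $x$ is \textit{controlled} if there is a constant $C$ such that $|dx(V)|\le C\,dT(V)$ for all future causal $V$. We then write $|dx|\le C\,dT$. If $(T,x)$ is an embedding in $\R\times\C=\R^{1,2}$ and $x$ is controlled, then $(T,\epsilon x)$ is short for small $\epsilon>0$. On a compact set every smooth function is controlled, so the difficulty lies at infinity.

\begin{defn}
A \textit{layer} is a surface $B$ with corners, possibly disconnected or noncompact, with the above structures and a temporal function $T:B\to[a,b]$. Its boundary must consist of the \textit{bottom} $T^{-1}(a)$, the \textit{top} $T^{-1}(b)$, and finitely many orbits from the bottom to the top, called \textit{sides}. Any of these may be empty.

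We call $B$ a \textit{product} if all orbits run from the bottom to the top. We then write $B=L\times[a,b]$, and speak of a \textit{rectangle} if $L$ is a compact arc. In every layer we require $T^{-1}[a,a+\delta]$ and $T^{-1}[b-\delta,b]$ to be products for some $\delta>0$. A layer is \textit{admissible} if its top and bottom have no compact component.
\end{defn}

Let $\DD\subset\C$ be the closed unit disc. An embedding $x:L\to\DD$ of a 1-manifold is \textit{tame} if $|x|=1$ exactly on $\partial L$, the lengths of the components are bounded, and the \textit{limit set} $\overline{x(L)}\setminus x(L)$ is a compact subset of the open disc with one-dimensional Hausdorff measure zero.

\begin{defn}
Let $B$ be an admissible layer.
\begin{itemize}
\item \textit{Side data} are germs $(1-w)\zeta$ along the sides. Here $w\ge0$ is a defining function of the side, constant along the orbits, and the points $\zeta\in\partial\DD$ are distinct for distinct sides.
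\item A \textit{border} consists of side data and of tame embeddings $x^-$ of the bottom and $x^+$ of the top which extend them. When continued as constants along the orbits, $x^-$ and $x^+$ must be controlled for $T$ near $a$ and near $b$, respectively.
\item A \textit{drawing} is a controlled map $x:B\to\DD$ such that $(T,x)$ is an embedding, $|x|=1$ only on the sides, and $x$ agrees with a border near the sides and for $T$ near $a$ and $b$.
\end{itemize}
\end{defn}

\subsection{Drawings of elementary layers}

\begin{lemma}\label{l:product}
Every border of an admissible product $L\times[a,b]$ extends to a drawing.
\end{lemma}

\begin{proof}
We describe $x$ as a motion of plane curves. It is made of finitely many moves, each stationary near its first and last instant.

Each component $L_k$ is a line or a half-line, and there are finitely many half-lines. Orient $L_k$ and choose a base point, namely the endpoint if there is one. Write $x^\pm=\gamma_k^\pm\circ\ell_k^\pm$, where $\ell_k^\pm$ is the signed arclength from the base point. Let $\ell_k:L_k\to\R$ vanish at the base point, have positive derivative and small range, and be controlled on $L_k\times[a,b]$. The last condition only requires the derivative to decay fast enough at infinity. Linear interpolation from $\ell_k^\pm$ to $\ell_k$ \textit{shrinks} the curve along itself to $\gamma_k^\pm\circ\ell_k$. All moves up to and including the shrinking of the lines take place in the time intervals where $x^\pm$ are controlled.

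Choose $\varrho<1$ so that the lines of $x^\pm$ lie in a compact subset of $\{|x|<\varrho\}$. Shrink the half-lines into $\{|x|>\varrho\}$ and into the part where $\gamma_k^+=\gamma_k^-$, with $\ell_k=\ell_k^\pm$ near the endpoint. They do not move again. Then contract the union of the lines by the factor $1/2$. We may now assume that there are only lines and that they lie in $\{|x|<\varrho/2\}$, provided that we keep the motion in $\{|x|<3\varrho/4\}$.

Let $Z^\pm$ be the limit sets. For each sign, choose pairwise disjoint closed discs $D_k^\pm\subset\{|x|<\varrho/2\}\setminus Z^\pm$, centered at $\gamma_k^\pm(0)$, with radii tending to zero. The projections of $Z^\pm$ on the axes have measure zero. So we can choose $z_k^\pm$ in the interior of $D_k^\pm$ such that
\begin{itemize}
\item the numbers $\mathrm{Re}\,z_k^-$ are distinct and lie outside $\mathrm{Re}\,Z^-$;
\item the numbers $\mathrm{Im}\,z_k^+$ are distinct and lie outside $\mathrm{Im}\,Z^+$.
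\end{itemize}
The $z_k^\pm$ accumulate only on $Z^\pm$. Hence each number in either list is isolated from the others in that list.

Take $\ell_k$ with $|d\ell_k|\le dT$ and $|\ell_k|<\epsilon_k$, for sufficiently small $\epsilon_k$. Shrink the $k$th line to $\gamma_k^-\circ\ell_k$. Inside $D_k^-$, interpolate linearly to the tangent segment at $\gamma_k^-(0)$, and move this segment rigidly to $z_k^-+\ell_k$. Translate it vertically to the height $\mathrm{Im}\,z_k^+$, and then horizontally to $z_k^++\ell_k$. Finish with the first moves in reverse order, for the sign $+$.

The different curves are separated first by the embedding $x^-$, then by the discs, then by their real parts, then by their imaginary parts, and so on. Thus each $L_k\times[a,b]$ is embedded, and its image has a neighborhood that misses the other images. Since the lengths are bounded, all moves are controlled with a constant independent of $k$.
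\end{proof}

\begin{defn}
An admissible layer $B$ is \textit{elementary} if its orbits are the fibers of a submersion $w:B\to J$ onto a 1-manifold, and at most one component of $J$ is a compact arc.
\end{defn}

The restriction on compact arcs is needed because two arcs with prescribed endpoints on $\partial\DD$ may be forced to cross.

\begin{lemma}\label{l:elem}
An elementary layer has a drawing with any prescribed side data.
\end{lemma}

\begin{proof}
The map $(w,T)$ identifies $B$ with an open subset of $J\times[a,b]$ containing $\partial J\times[a,b]$. On each component $J_k$ choose a coordinate, again called $w$, such that near an endpoint the distance from it is the defining function in the side data.

We construct a positive function $\phi=\phi_0+\sum_{j\ge1}\epsilon_j\phi_j$ on $B$, and extend it by zero to $J\times[a,b]$. The function $\phi_0\ge0$ depends only on $w$, equals $1$ near the sides, and is supported in thin rectangles along them. The $\phi_j\ge0$ have compact support in $B$ and vanish on a fixed neighborhood of the sides. We take them independent of $T$ on fixed neighborhoods of $a$ and $b$, where $B$ is a product. On $J_k\times[a,b]$ put
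\[
s(w,T)=\int^w\phi(w',T)\,dw',\qquad S_k(T)=\int_{J_k}\phi(w',T)\,dw'.
\]
The first integral starts from the left end of $J_k$, or from a base point if $J_k$ is a circle.

The contribution of $\phi_j$ to $ds$ is the compactly supported form $\phi_j\,dw$ plus a bounded multiple of $dT$. So, if $\epsilon_j\to0$ fast enough, $s$ and the $S_k$ are smooth and controlled, uniformly in $k$. We can also make each $\sup S_k$ as small as we wish.

If some $J_k$ is a compact arc, join the two corresponding points of $\partial\DD$ by an embedded arc $\gamma:[0,\lambda]\to\DD$ of unit speed, which is radial near its ends and otherwise interior. On this component add $(\lambda-S_k(T))\psi(w)$ to $\phi$, where $\psi\ge0$ has integral one and is supported close to a side, but away from it. With the new $s$, put $x=\gamma(s)$. On the other components put
\[
x=\begin{cases}
(1-s)\zeta&\text{if $J_k$ is a half-line},\\
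z_k+s&\text{if $J_k$ is a line},\\
z_k+S_k\exp(2\pi i\,s/S_k)&\text{if $J_k$ is a circle}.
\end{cases}
\]
Here the $z_k$ are the centers of disjoint closed discs of radii larger than $\sup S_k$. These discs, the short radial segments, and $\gamma$ are taken mutually disjoint, with the discs accumulating at most at one further interior point.

The map $x$ is controlled; in the last case this follows from $0\le s\le S_k$. The function $s(\cdot,T)$ is nondecreasing and has positive derivative at the points of $B$. Hence, over each $J_k$, the map $(T,x)$ is an injective local diffeomorphism into an embedded surface. It follows that $(T,x)$ is an embedding. Finally, $s$ maps the part of the top over $J_k$ onto a set of full measure in $[0,S_k(b)]$. So $x$ is tame on the top, and likewise on the bottom.
\end{proof}

\section{Short embeddings: the general case}\label{s5}

\subsection{Cutting along noncompact leaves}

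A compact leaf of a layer is a circle or an arc between two sides. Moving it along the orbits gives a neighborhood filled by compact leaves. So the union of the compact leaves is open, and each of its components has the form $J\times I$, with $J$ a compact leaf and $I$ an interval. We call these components \textit{cells}.

\begin{lemma}\label{l:cut}
Let $B$ be a layer, let $\CC\subset(a,b)$ be finite, and let $\AAA$ be the union of the cells that meet $T^{-1}(\CC)$. Then
\[
\LL=\big(\overline\AAA\cup T^{-1}(\CC)\big)\setminus\AAA
\]
is a closed 1-dimensional submanifold and a union of noncompact leaves. Each component of $B\setminus\LL$ is a cell of $\AAA$ or is disjoint from $\overline\AAA\cup T^{-1}(\CC)$.
\end{lemma}

\begin{proof}
Let $J_0\times I_0$ be a set swept out by orbits, where $J_0$ is connected and the interval $I_0$ misses $\CC$. If a plaque $J_0\times\{d\}$ lies in a cell of $\AAA$, this cell extends from the level $d$ to a level of $\CC$. It therefore contains all plaques above $d$ or all plaques below $d$. Hence
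\begin{equation}\label{interval}
\{d\in I_0\mid J_0\times\{d\}\not\subset\AAA\}\ \text{ is an interval},
\end{equation}
possibly empty or a point. It follows that $\LL$ is locally a finite union of plaques. A compact leaf in $\overline\AAA\cup T^{-1}(\CC)$ lies in $\AAA$, because cells are open. The last claim is then clear.
\end{proof}

A \textit{retiming} of a layer is a temporal function $B\to[a,b]$ that agrees with $T$ wherever either function is sufficiently close to $a$ or $b$.

\begin{lemma}\label{l:retime}
With $\LL$ as above, let $n:B\setminus\LL\to\{0,\dots,m\}$ be locally constant and strictly increasing across $\LL$, with $n=0$ for $T$ near $a$ and $n=m$ for $T$ near $b$. There is a retiming of $B$ with the following properties.
\begin{enumerate}
\item On a prescribed compact set it is locally a function of $T$.
\item It has $m$ levels without compact leaves that divide $B$ into layers $B_0,\dots,B_m$.
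\item Each $B_k$ is the disjoint union of an admissible product and a layer $P_k$. The latter is obtained from the closure of $\{n=k\}$ by possibly shortening the orbits that end on $\LL$, and their new ends lie on its top or bottom.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a leaf of $\LL$ at the level $d$, across which $n$ jumps from $i$ to $j$. Extend a coordinate $w$ on $L$ along the orbits, and consider the collar $\{|T-d|\le\epsilon(w)\}$. If $\epsilon>0$ and $|\epsilon'|$ decay fast enough, these collars are closed, disjoint, and locally finite, and $(T-d)/\epsilon(w)$ is temporal on them. We keep them away from fixed neighborhoods of the levels $a$ and $b$, and take $\epsilon$ constant on a compact interval so large that (1) will hold. Let $\tau$ be the increasing affine function of $(T-d)/\epsilon(w)$ with range $[6i+1,6j-1]$.

Let $t_0$ be an increasing affine function of $T$ with $|t_0|<1$. Put $T'=6n+t_0$ outside the collars. On the collar of $L$ put
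\begin{equation}\label{newtime}
T'=\begin{cases}
(1-\chi_-)(6i+t_0)+\chi_-\tau,&6i+1\le\tau\le6i+\frac32,\\
\tau,&6i+\frac32\le\tau\le6j-\frac32,\\
(1-\chi_+)\tau+\chi_+(6j+t_0),&6j-\frac32\le\tau\le6j-1.
\end{cases}
\end{equation}
Here $\chi_\pm$ are nondecreasing functions of $\tau$ that pass from $0$ to $1$ in the interior of the respective intervals. Since $6i+t_0<\tau<6j+t_0$, the form $dT'$ is a nonzero combination of $dt_0$ and $d\tau$ with nonnegative coefficients. So $T'$ is temporal.

The set $\{6k+2\le T'\le6k+4\}$ is the product formed by the corresponding parts of the collars with $i\le k<j$. We divide $B$ along the levels $T'=6k+3$. The product part of $B_k$ comes from the collars with $i<k<j$, and the rest is $P_k$. Finally, $t_0\le T'\le6m+t_0$, with equality for $T$ near $a$ and near $b$, respectively. So composing $T'$ with a suitable diffeomorphism of intervals gives a retiming.
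\end{proof}

\subsection{The structure of blocks}

A rectangle is \textit{flat} if it has coordinates $(w,t)\in[0,1]\times[0,\delta]$, with $w$ constant along the orbits and $t$ an increasing function of $T$, in which all nonzero vectors with $|dt|\le2\delta|dw|$ are spacelike. Sufficiently close levels cut any rectangle into flat ones, and the part of a flat rectangle between two leaves is flat.

Flat rectangles allow us to interpolate between temporal functions. Let $\phi_0,\phi_1:[a,b]\to[0,\delta]$ be increasing diffeomorphisms. Let $\chi$ pass from $0$ to $1$ in the interior of $[0,1]$, with $0\le\chi'\le2$. The curves
\begin{equation}\label{tilt}
t=(1-\chi(w))\,\phi_0(c)+\chi(w)\,\phi_1(c),\qquad c\in[a,b],
\end{equation}
are spacelike and foliate the rectangle. So $c$ is a temporal function, equal to $\phi_0^{-1}(t)$ near one side and to $\phi_1^{-1}(t)$ near the other.

\begin{defn}
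A \textit{block} is an admissible layer that contains disjoint flat rectangles along its sides, running from the bottom to the top. An admissible layer is \textit{nested} if it is the union of a block $B'$ and a product, with the same time interval, which are glued along all sides of $B'$ and are otherwise disjoint.
\end{defn}

\begin{prop}\label{p:blocks}
Let $B$ be a block and let $K\subset B$ be compact. After a retiming that leaves $T$ unchanged near the sides, finitely many levels divide $B$ into layers, each of which is elementary, or is nested with its block disjoint from $K$.
\end{prop}

\begin{proof}
Remove the flat rectangles along the sides, and call the remaining admissible layer $B^\circ$. It suffices to treat $B^\circ$ by a retiming which, near each side, is a function of $T$. Indeed, \eqref{tilt} then extends it to $B$, and attaching rectangles to the sides of a layer does not affect its type. We replace $K$ by the union of $K\cap B^\circ$ and the sides of $B^\circ$.

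\vskip0.1cm
\noindent\textit{Step 1: choice of the levels.}
Cover $K$ by the relative interiors of finitely many compact boxes, each bounded by two orbit segments and two arcs of leaves. Let $\CC_0$ consist of $a$, $b$, and the extreme heights of the boxes. For consecutive $c<c'$ in $\CC_0$, the boxes that span $[c,c']$ fill a compact product $J\times[c,c']$. It is a neighborhood of $K\cap T^{-1}[c,c']$ in $T^{-1}[c,c']$.

Inside this product, along each of its sides that is not contained in a side of $B^\circ$, mark two adjacent thin rectangles disjoint from $K$. The one that contains the side is the \textit{outer margin}, and the other is the \textit{inner margin}. Choose a finite set $\CC\subset(a,b)$ containing $\CC_0\cap(a,b)$, so dense that its levels cut all margins into flat rectangles and that the lowest and highest slabs are products.

\vskip0.1cm
\noindent\textit{Step 2: separation of the cells.}
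Apply Lemma \ref{l:cut} to $\CC$. To each cell of $\AAA$ assign the least element of $\CC$ in its time interval. Any other component of $B^\circ\setminus\LL$ lies between two consecutive levels of $\CC\cup\{a,b\}$, and we assign to it their midpoint. Every leaf of $\LL$ lies in a level of $\CC$ or in the frontier of a cell of $\AAA$. In either case the assigned number increases strictly across it.

Only finitely many cells of $\AAA$ have arcs as leaves. Perturb their numbers slightly to make them distinct. Let $n$ be the rank in the resulting finite set of numbers, all midpoints included. Apply Lemma \ref{l:retime}, keeping the leaves inside the boxes.

If $\{n=k\}$ is a union of cells, then $B_k$ is elementary, because at most one of these cells has arcs as leaves. The first and last layers are products. In the remaining case, $P=P_k$ comes from a slab between consecutive levels of $\CC$. By \eqref{interval} and Lemma \ref{l:retime}(3), $P$ meets each component of the compact product of Step 1 in the empty set or in a product running from the bottom to the top of $P$. These products form a compact product $\Pi\subset P$, which is a neighborhood of $K\cap P$ and has flat margins.

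\vskip0.1cm
\noindent\textit{Step 3: the new block.}
Let $P^*$ be the closure of $P\setminus\Pi$. If some components of $P^*$ are rectangles, transfer them to $\Pi$. Each side of $P^*$ is still bordered by two flat margins. Since the top of $P$ contains no circle, no cell of $P^*$ now meets both the top and the bottom.

Apply Lemma \ref{l:cut} to $P^*$, with one level in each of its two product ends. Put $n=0$ on the complementary components that meet the bottom, $n=2$ on those that meet the top, and $n=1$ on the others. The components with $n=0$ are swept out by orbits from the bottom, so they have no lower frontier. Likewise, those with $n=2$ have no upper frontier. Every leaf of $\LL$ is adjacent to a component of one of these two kinds. Thus $n$ increases strictly across $\LL$.

Retime $P^*$ by Lemma \ref{l:retime}, keeping the leaves near its sides. Extend the new function over the outer margins with the same leaves, and over the inner margins by \eqref{tilt}. Leave $T$ unchanged on the rest of $B_k$.

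The two levels given by Lemma \ref{l:retime} divide $P$ into three layers. These are admissible. Indeed, at those levels the leaves of $P^*$ are noncompact, and each leaf of $\Pi$ is attached to one of them, because $P$ is admissible. In the lowest layer all orbits start from the bottom, so this layer is elementary. The highest layer is elementary for the symmetric reason.

Let $B'$ be the part of the middle layer that lies in $P^*$ or in the adjacent outer margins. It is a block disjoint from $K$, and the rest of the middle layer is a product. So the middle layer is nested. Adding the product part of $B_k$, cut at the same two levels, does not change the types of the three layers.
\end{proof}

\subsection{The embedding theorems}

\begin{prop}\label{p:short}
Suppose that $X$ has a real-valued temporal function, or is noncompact and has a circle-valued one. Then there are a temporal function $T$ of the same kind and a map $x:X\to\C$ such that $(T,x)$ is an embedding with relatively compact image and $|dx|\le dT$.
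\end{prop}

\begin{proof}
\textit{Step 1: the first block.}
In the real-valued case we may assume $T(X)\subset(0,1)$. With the time interval $[-1,2]$, the surface $X$ is then a block with empty boundary.

In the circle-valued case no cell is compact, so each cell has the form $S^1\times I$, where $I\subset\R$ is parametrized by a lift of $T$. The proof of Lemma \ref{l:cut} applies, with $\CC$ a single point of the circle. The function $T$ has a real lift on each component of $X\setminus\LL$. So there is a temporal function $t_0:X\setminus\LL\to(-1,1)$. Extend it across collars of $\LL$ by \eqref{newtime}, with $i=0$ and $j=1$, and read the result modulo $6$. We obtain a temporal function $T:X\to\R/6\Z$ for which $T^{-1}[2,4]$ is an admissible product.

Cutting $X$ along $T^{-1}(3)$ gives a block without sides. We give it a border that is the same on the top and on the bottom, by drawing the leaves as disjoint short segments converging to a point. In both cases, it suffices to extend a positive multiple of the border to a drawing with $|dx|\le dT$, after a retiming.

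\vskip0.1cm
\noindent\textit{Step 2: partial drawings.}
Let $B$ be a block with a border, divided into layers as in Proposition \ref{p:blocks}. Trim a thin product from the top and the bottom of each layer. We call the blocks of the trimmed nested layers the \textit{children} of $B$. Draw the trimmed elementary layers by Lemma \ref{l:elem}, with the side data of $B$.

Consider a trimmed nested layer, with block $B'$ and product part $J\times[a',b']$. By admissibility, $J$ contains no circle and no arc between two sides of $B$. Embed $J$ in the annulus $\frac12\le|x|\le1$, respecting the side data of $B$, as follows.
\begin{itemize}
\item Arcs from a side of $B$ to a side of $B'$ become radial segments, and half-lines become short radial segments.
\item Arcs between two sides of $B'$ become small disjoint hoops standing on the inner circle, radial near their ends.
\item Lines become disjoint short segments converging to a point.
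\end{itemize}
We parametrize the noncompact components so slowly that this map, continued as a constant along the orbits, is controlled. Prolong it radially across the sides of $B'$. Twice the resulting germs are side data for $B'$. They extend to a border of $B'$, by Lemma \ref{l:elem} applied to its two product ends. One half of this border, together with the embedding of $J$, is a border of the nested layer.

Now fill in the remaining products by Lemma \ref{l:product}. Let $E_B$ be the complement in $B$ of the interiors of its children. We have constructed a controlled map $x_B:E_B\to\DD$ extending the border of $B$, and $(T,x_B)$ is an embedding. Its image meets the cylinder $[a',b']\times\frac12\DD$ of a child $B'$ only along $\partial B'$, where $x_B$ is smoothly continued by one half of the border of $B'$.

\vskip0.1cm
\noindent\textit{Step 3: iteration.}
Exhaust the first block by compact sets $K_1\subset K_2\subset\cdots$. Apply Step 2 to it, then to its children, and so on, in such a way that the finitely many blocks of the $l$th generation miss $K_l$. The sets $E_B$ form a locally finite closed cover. Each retiming leaves $T$ unchanged near the boundary of its block, so we obtain a smooth temporal function $T$.

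It remains to choose the sizes of the drawings. For a block $B$, let $\eta(T)$ take values in $[0,1]$, vanish near the ends of the time interval of $B$, and equal $1$ near the time intervals of its children. Let $\eta_1$ be nonincreasing, equal to $1$ on $[0,\frac35]$ and to $0$ near $1$. For $0<\lambda\le1$, put
\[
\kappa_\lambda(T,z)=\big(1-(1-\lambda)\,\eta(T)\,\eta_1(|z|)\big)\,z .
\]
Each $\kappa_\lambda(T,\cdot)$ is a diffeomorphism of $\DD$, and it equals $\lambda z$ near the cylinders of the children. The first derivatives of $\kappa_\lambda$ are bounded independently of $\lambda$. Hence
\[
|d(\kappa_\lambda(T,x_B))|\le C_B\,dT\quad\text{on }E_B,
\]
with $C_B$ independent of $\lambda$.

We choose radii $r_B>0$ with $r_BC_B\le1$ inductively. Once $r_B$ is chosen, take $\lambda_B$ so small that $r_{B'}=\lambda_Br_B/2$ satisfies this inequality for all children $B'$ of $B$. Put
\[
x=r_B\,\kappa_{\lambda_B}(T,x_B)\quad\text{on }E_B.
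\]
Near $\partial B'$, the formulas for $B$ and for $B'$ both give $r_{B'}$ times the border of $B'$. So $F=(T,x)$ is a smooth immersion, and $|dx|\le dT$.

Let $Y_B$ be the product of the time interval of $B$ with $r_B\DD$. By construction $F^{-1}(Y_B)=B$, and $E_B$ is the full preimage of the closed set $Y_B\setminus\bigcup_{B'}\mathrm{int}\,Y_{B'}$. Moreover, $F$ is an embedding on each $E_B$. Any point $q$ is missed by all blocks of some generation, and then $F(q)$ lies outside their finitely many closed cylinders. So, near $F(q)$, the image is covered by finitely many of the above closed sets. Hence $F$ is injective and its inverse is continuous.
\end{proof}

\begin{thmx}\label{thmB}
A Lorentz surface has a smooth conformal embedding in $\R^{1,2}$ if and only if it is stably causal. In this case it embeds conformally in every Lorentz 3-manifold. It has a proper conformal embedding in $\R^{1,2}$ if and only if it is globally hyperbolic.
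\end{thmx}

\begin{proof}
The necessity of stable causality was noted in Section \ref{s:intro}. Conversely, let $X$ be stably causal and let $(T,x)$ be given by Proposition \ref{p:short}. A Lorentz 3-manifold has a chart $(t,z)$ onto a neighborhood of $0$ in $\R\times\C$ in which all nonzero vectors with $|dz|\le\frac12|dt|$ are timelike. For small $\epsilon>0$, the map $(\epsilon T,\epsilon x/2)$ is a short embedding in this chart. Theorem \ref{thmA} gives a conformal embedding.

A properly embedded timelike surface of $\R^{1,2}$ is globally hyperbolic \cite{Mi}. For the converse we use the facts of Section \ref{s2.1}. If $X=\R\times S^1$, the map $(T,r(T)e^{i\theta})$ is a proper short embedding when $r>0$ and $|r'|$ are small and decay fast enough. If $X$ is a plane, choose a diffeomorphism $x:X\to\C$ and a temporal function with $2|dx|\le dT$. Then $(T,x)$ is a proper short embedding. In both cases, Theorem \ref{thmA} with $\varepsilon=1$ and the Euclidean distance gives a proper conformal embedding.
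\end{proof}

\begin{thmx}\label{thmC}
A Lorentz surface has a smooth conformal immersion in $\EE$ if and only if it has a circle-valued temporal function. If, in addition, it is not a Klein bottle, it has a smooth conformal embedding in $\EE$.
\end{thmx}

\begin{proof}
The projection $\EE\to S^1$ is temporal, which proves necessity. Conversely, we first find an immersion $(T,x):X\to S^1\times\C$ with $x$ bounded and controlled. If $X$ is noncompact, Proposition \ref{p:short} gives an embedding of this kind.

If $X$ is compact, the temporal function is a fibration. After lifting it to a finite cover of the circle, we may assume that $T:X\to\R/\Z$ has connected fibers. Then $X$ is the quotient of $\R\times S^1$ by $(T,\theta)\mapsto(T+1,\pm\theta)$. For the torus, $x=e^{i\theta}$ gives an embedding. For the Klein bottle, $x=e^{i\pi T}(\sin\theta+i\sin2\theta)$ gives an immersion.

Let $\sigma:\C\to S^2$ be an inverse stereographic projection. For small $\epsilon>0$, the map $(T,\sigma(\epsilon x)):X\to\EE$ is short, and it is an embedding if $(T,x)$ is. Theorem \ref{thmA} completes the proof.
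\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:sc}
A simply connected Lorentz surface is diffeomorphic to the plane, and every Lorentz metric on the plane is stably causal \cite[Theorem 3.43]{BEE}. By Theorem \ref{thmB}, \textit{every simply connected Lorentz surface is conformally diffeomorphic to an embedded timelike surface of $\R^{1,2}$}.
\end{ex}

\begin{ex}\label{ex:tori}
Let $\phi_+$, $\phi_-$ be orientation-preserving diffeomorphisms of $S^1$. They are the return maps of vector fields $\partial_T+m_\pm\partial_\theta$ on $\R/\Z\times S^1$. Composing the first flow with sufficiently many full rotations, we may assume $m_+>m_-$. Then
\[
g=(d\theta-m_+dT)(d\theta-m_-dT)
\]
is a Lorentz metric for which $T$ is temporal. By Theorem \ref{thmC}, there is an embedded timelike torus in $\EE$ whose null foliations have the return maps $\phi_+$ and $\phi_-$.
\end{ex}

\begin{ex}
The Clifton--Pohl torus is the quotient of $(\R^2\setminus\{0\},[-du\,dv])$ by the dilation of ratio $2$. The two halves of the $u$-axis project to closed future null curves with opposite homotopy classes. The differential of a circle-valued temporal function would have nonzero periods of the same sign on both, which is impossible. So this torus has no conformal immersion in $\EE$.
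\end{ex}

\begin{ex}
Regard $\EE$ as a section of the null cone of $\R^{2,3}$, as in \cite{MNP}. If $f:X\to\EE$ induces the metric $\lambda^2g$, with $\lambda>0$, then the lift $\lambda^{-1}f$ induces $g$. Thus every stably causal Lorentz metric on a surface is induced by a smooth \textit{isometric} embedding in the null cone of $\R^{2,3}$.
\end{ex}

\end{document}
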